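\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Homogeneous gSQG steady states by power iteration]{Homogeneous steady states of the generalized surface quasi-geostrophic equations by power iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abe, G\'omez-Serrano, and Jeong on odd homogeneous steady states $\psi=r^{-\beta}w(\theta)$, $\omega=r^{-\beta-2s}g(\theta)$ of the generalized surface quasi-geostrophic equations, $0<s<1$. The proof covers existence, regularity, and non-existence for all parameters in that theorem. On odd profiles of sufficiently small period, the map $g\mapsto w$ is an integral of the Poisson semigroup against a positive weight. This representation gives the one linear estimate we need, and a power iteration then converges uniformly, along a subsequence, to a solution. No minimax theorem, Palais--Smale condition, Sobolev space, or $L^p$ multiplier theorem is used.
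\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The generalized surface quasi-geostrophic (gSQG) equations \cite{CFMR,CCCGW}
\begin{align*}
\omega_t+u\cdot\nabla\omega=0,\quad u=-\nabla^{\perp}\psi,\quad (-\Delta)^{s}\psi=\omega,\qquad 0<s<1,
\end{align*}
describe the transport of a scalar in the plane by the velocity that it induces. The member $s=1/2$ of this family is the SQG model of geophysics \cite{CMT}, and the limit $s=1$ is the vorticity form of the 2D Euler equations. This paper is about the steady states,
\begin{align}\label{eq:steady}
\nabla^{\perp}\psi\cdot\nabla\omega=0,\quad (-\Delta)^{s}\psi=\omega .
\end{align}

\subsection{Self-similar solutions}

A steady state that is also self-similar is called \textit{homogeneous}. In polar coordinates it reads
\begin{align}\label{eq:hom}
\psi=r^{-\beta}w(\theta),\quad \omega=r^{-\beta-2s}g(\theta),\qquad \theta\in\T=\R/2\pi\mathbb{Z}.
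\end{align}
Elgindi and Jeong \cite{EJ} studied the dynamics in the scale-invariant class $\beta=-2$ under rotational symmetry. Garc\'ia and G\'omez-Serrano \cite{GGS} found time-dependent self-similar spirals near the radial solutions of the form \eqref{eq:hom}. Smooth non-radial SQG steady states of finite energy, which are not homogeneous, were obtained recently in \cite{CFG}.

Two works are closest to ours. Abe, G\'omez-Serrano, and Jeong \cite{AGJ} proved existence and non-existence results for odd profiles $(w,g)$ and all $0<s<1$, constructing the solutions by critical point theory. Pascual-Caballo \cite{PC} independently treated $s=1/2$, $\beta=-2$, together with a related one-dimensional family. He works with odd $2\pi/n$-periodic profiles, uses fixed point theorems in the spirit of \cite{OSW}, and also obtains a uniqueness statement. Our purpose is to prove the whole main theorem of \cite{AGJ} by a short and direct argument.

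\subsection{The statement of the main result}

For a real odd function $h$ on $\T$, let $\hat h_m=\pi^{-1}\int_{\T}h\sin m\theta\,d\theta$. Given $m_0\in\N=\{1,2,\dots\}$, we consider continuous odd profiles with
\begin{align}\label{eq:modes}
\hat w_m=\hat g_m=0\quad\text{for }1\le m<m_0 .
\end{align}
As in \cite{AGJ}, the equations \eqref{eq:steady} for \eqref{eq:hom} mean
\begin{align}
\beta w g'&=(\beta+2s)\,g w', \label{eq:transport}\\
\hat g_m&=\mu_m\hat w_m\quad (m\ge m_0),\qquad
\mu_m=4^{s}\,\frac{\Gamma(\frac{m+\beta}{2}+s)\,\Gamma(\frac{m-\beta}{2}+1)}{\Gamma(\frac{m+\beta}{2})\,\Gamma(\frac{m-\beta}{2}+1-s)}. \label{eq:law}
\end{align}
Equation \eqref{eq:transport} is the first equation of \eqref{eq:steady} in polar coordinates. We check in Lemma \ref{l:polar} that \eqref{eq:law} is the weak form of the second.

\begin{thm}[Abe--G\'omez-Serrano--Jeong]\label{t:main}
Let $0<s<1$, $m_0\in\N$, and $-m_0-2s<\beta<m_0+2$.

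\smallskip\noindent
\textbf{(Non-existence)} Let $-2s\le\beta\le0$, and let $w,g\in C^1(\T)$ be odd functions satisfying \eqref{eq:modes}--\eqref{eq:law}. If $\beta=-2s$, assume that $w,g\in C^2(\T)$. Then $g=0$. Moreover $w=0$, unless $\beta=-1$ and $m_0=1$, in which case $w$ is a multiple of $\sin\theta$.

\smallskip\noindent
\textbf{(Existence)} Let $\beta<-2s$ or $\beta>\max\{0,1/2-s\}$, and put $p=1+2s/\beta>0$. There are odd functions $w,g\not\equiv0$ and a constant $c>0$ satisfying \eqref{eq:modes}, \eqref{eq:law}, and
\begin{align}\label{eq:power}
g=c\,w|w|^{2s/\beta}.
\end{align}
They have the following regularity for every small $\varepsilon>0$.
\begin{itemize}
\item[(i)] If $\beta>0$ or $\beta<-1$, then $(w,g)\in C^{p+2s-\varepsilon}(\T)\times C^{p-\varepsilon}(\T)$. If neither $p$ nor $p+2s$ is an integer, this holds with $\varepsilon=0$.
\item[(ii)] If $-1\le\beta<-2s$, then $(w,g)\in C^{-\beta-\varepsilon}(\T)\times C^{-\beta-2s-\varepsilon}(\T)$.
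\end{itemize}
\end{thm}

Taking $s>1/2$, $s=1/2$, and $s<1/2$ gives parts (A), (B), and (C) of the main theorem of \cite{AGJ}. Indeed, the exceptional value $\beta=-1$ lies in $[-2s,0]$ only for $s\ge1/2$, and case (ii) occurs only for $s<1/2$.

The relation \eqref{eq:power} says that $\omega=c\psi|\psi|^{2s/\beta}$, which is the sense in which the transport equation is solved in \cite{AGJ}. For $\beta>0$ both profiles are $C^1$, and \eqref{eq:transport} holds pointwise. Throughout case (i) we have $w\in C^1$, and $\nabla\cdot(\omega\nabla^\perp\psi)=0$ in distributions on $\R^2\setminus\{0\}$.

\subsection{Ideas of the proof}

The proof in \cite{AGJ} works on the space of all odd functions with modes $m\ge m_0$, where $\mu_m$ may change sign. It uses the Palais--Smale condition and four variational principles. Its regularity theory combines monotonicity and derivative asymptotics of $\mu_m$, a multiplier theorem, kernel bounds, and separate bootstraps for three ranges of $s$. We replace these as follows.

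\subsubsection{The linear operator}
We look for profiles of period $2\pi/n$, a symmetry already used in \cite{EJ,PC}, and choose $n\ge m_0$ so large that $\mu_m>0$ for $m\ge n$. This is permitted because \eqref{eq:modes}, here as in \cite{AGJ}, asks only that the low modes vanish. The choice removes the indefinite cases. It also makes the function space invariant under the nonlinearity, so that \eqref{eq:modes} holds automatically for $g$. (For $m_0\ge2$, the nonlinearity does not preserve the condition $\hat w_m=0$, $m<m_0$, by itself.)

Euler's beta integral now writes $1/\mu_m$ as the Laplace transform of a positive function. The map $g\mapsto w$ is therefore a superposition of Poisson integrals, and its gain of $2s$ derivatives follows from a single integration. Representations of this kind are known for potentials on spheres \cite{Samko}, and the semigroup approach to H\"older estimates is standard \cite{Stein,Stinga}.

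\subsubsection{Non-existence}
The pointwise identities $wg=0$ and $w'g'=0$, and their analogues at the endpoints, are taken from \cite{AGJ}, where the idea is traced to \cite{Shv,Abe}. We conclude by subtracting two Parseval identities. This requires no factorization of $\mu_m$ and no separate study of irrotational solutions.

\subsubsection{Existence}
We apply the nonlinearity, invert the linear operator, normalize in $L^{p+1}$, and repeat. This is the nonlinear power method, whose monotonicity is well known; see \cite{Boyd} for matrices and \cite{HL,Ercole} for Banach spaces. The useful point here is that subcriticality gives $\|w_{k+1}\|_{C^\gamma}\le C\|w_k\|_{L^\infty}^{\nu}$ with $\nu<1$. The iterates thus stay in a compact set of continuous functions, and no integrability bootstrap is needed. One argument covers all $s$ and both signs of $\beta$.

\subsection{Organization of the paper}
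In \S\ref{s:2} we derive the symbol and its integral representation, and in \S\ref{s:3} the linear estimate. The two halves of Theorem \ref{t:main} are proved in \S\ref{s:4} and \S\ref{s:5}. We quote two textbook facts, \eqref{eq:SW} and \eqref{eq:Stein}, and no result of \cite{AGJ} or \cite{PC}.

\section{The symbol of the fractional Laplacian}\label{s:2}

We first justify \eqref{eq:law}, a step needed only to interpret the theorem. We then express $1/\mu_m$ as a Laplace transform.

\subsection{The weak form on a polar mode}

We use the following classical formula \cite[Chapter IV, Theorem 4.1]{SW}. For $0<a<2$ and the unitary Fourier transform $\mathcal F$ on $\R^2$, with polar coordinates on both sides,
\begin{align}\label{eq:SW}
\mathcal F[r^{-a}\sin m\theta]=(-i)^m c_m(a)\,r^{a-2}\sin m\theta,\qquad
c_m(a)=2^{1-a}\frac{\Gamma(\frac{m-a}{2}+1)}{\Gamma(\frac{m+a}{2})}.
\end{align}

\begin{lem}\label{l:polar}
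Let $m\in\N$ and $-m-2s<\beta<m+2$. Let $\psi,\omega$ be given by \eqref{eq:hom} with continuous odd profiles. Then $\hat g_m=\mu_m\hat w_m$ if and only if
\begin{align*}
\int_{\R^2}\psi\,(-\Delta)^s\varphi\,dx=\int_{\R^2}\omega\varphi\,dx
\quad\text{for all }\varphi=\phi(r)\sin m\theta,\ \phi\in C_c^\infty(0,\infty).
\end{align*}
Both integrals converge absolutely.
\end{lem}

\begin{proof}
Since $(-\Delta)^s$ commutes with rotations and reflections, $(-\Delta)^s\varphi=\Phi(r)\sin m\theta$. It suffices to show that
\begin{align}\label{eq:Mellin}
\int_0^\infty r^{1-\beta}\Phi\,dr=\mu_m\int_0^\infty r^{1-\beta-2s}\phi\,dr,
\end{align}
with absolute convergence. Polynomials of degree less than $m$ are orthogonal to $\sin m\theta$ on circles about the origin. Taylor expansion of the smooth function $(-\Delta)^s\varphi$ therefore gives $\Phi=O(r^m)$ as $r\to0$. For large $|x|$, $(-\Delta)^s\varphi(x)$ is a multiple of $\int|x-y|^{-2-2s}\varphi(y)\,dy$, and expansion in $y$ gives $\Phi=O(r^{-m-2-2s})$. Hence the integrals converge absolutely, and both sides of \eqref{eq:Mellin} are holomorphic, in the strip $-m-2s<\operatorname{Re}\beta<m+2$.

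We may thus assume $0<\beta<2-2s$. As $\mu_m=c_m(\beta)/c_m(\beta+2s)$, formula \eqref{eq:SW} gives
\[
|\xi|^{2s}\mathcal F[r^{-\beta}\sin m\theta]=\mu_m\,\mathcal F[r^{-\beta-2s}\sin m\theta].
\]
Now \eqref{eq:Mellin} is Parseval's identity. The latter applies because the functions in \eqref{eq:SW} belong to $L^1+L^\infty$, while $(-\Delta)^s\varphi$ and its transform belong to $L^1\cap L^\infty$.
\end{proof}

\subsection{The Laplace representation}

In this subsection and in \S\ref{s:3} and \S\ref{s:5}, $n$ is a fixed integer with
\begin{align}\label{eq:n}
n\ge m_0,\qquad -n<\beta<n+2-2s .
\end{align}
Under the hypotheses of Theorem \ref{t:main}, $n=m_0+2$ is always admissible.

\begin{lem}\label{l:Laplace}
There is a continuous function $\rho>0$ on $(0,\infty)$ such that $\rho(t)\le Ct^{2s-1}$ for $t\le1$ and
\begin{align}\label{eq:Laplace}
\frac1{\mu_m}=\int_0^\infty e^{-mt}\rho(t)\,dt\in(0,\infty)\qquad\text{for all }m\ge n .
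\end{align}
\end{lem}

\begin{proof}
Let $m+a>0$. The substitution $x=e^{-2t}$ in the beta integral $\int_0^1x^{\frac{m+a}{2}-1}(1-x)^{s-1}dx$ gives
\begin{align*}
\frac{\Gamma(\frac{m+a}{2})}{2^s\,\Gamma(\frac{m+a}{2}+s)}=\int_0^\infty e^{-mt}\rho_a(t)\,dt,\qquad
\rho_a(t)=\frac{2^{1-s}}{\Gamma(s)}\,e^{-at}(1-e^{-2t})^{s-1}.
\end{align*}
The number $1/\mu_m$ is the product of these expressions for $a=\beta$ and $a=2-2s-\beta$, and both values satisfy $m+a>0$ by \eqref{eq:n}. So \eqref{eq:Laplace} holds with $\rho(t)=\int_0^t\rho_\beta(\tau)\rho_{2-2s-\beta}(t-\tau)\,d\tau$. The bound on $\rho$ follows from $\rho_a(t)\le Ct^{s-1}$ for $t\le1$.
\end{proof}

\section{The linear estimate}\label{s:3}

We invert \eqref{eq:law} on periodic profiles and show that the inverse gains $2s$ derivatives.

\subsection{The inverse operator}

Let $X$ be the space of real, continuous, odd, $2\pi/n$-periodic functions. We write $\|\cdot\|_q$ for the norm of $L^q(\T)$ and $\langle u,v\rangle=\int_\T uv\,d\theta$. The Poisson integral of $h\in X$ is
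\[
P_th=\sum_{m\in n\N}e^{-mt}\hat h_m\sin m\theta,\qquad t>0 .
\]
For integers $j\ge0$ and $1\le q\le\infty$ we have
\begin{align}
\|\partial_t^jP_th\|_\infty&\le Ct^{-j-1/q}\|h\|_q, &&0<t\le2, \label{eq:small}\\
\|\partial_t^jP_th\|_\infty&\le Ce^{-nt}\|h\|_1, &&t\ge1. \label{eq:large}
\end{align}
For $j=0$, \eqref{eq:small} is H\"older's inequality, since the periodic Poisson kernel is positive, has integral one, and is at most $C/t$. For $j\ge1$ it follows from the interior estimates for harmonic functions. The bound \eqref{eq:large} is read off from the series.

Define
\begin{align}\label{eq:G}
Gh=\int_0^\infty\rho(\tau)\,P_\tau h\,d\tau,\qquad h\in X .
\end{align}
Since $\|P_\tau h\|_\infty\le Ce^{-n\tau}\|h\|_\infty$ for all $\tau>0$, Lemma \ref{l:Laplace} shows that $G:X\to X$ is bounded in the supremum norm and divides $\hat h_m$ by $\mu_m$. In particular,
\begin{align}\label{eq:pos}
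\langle Gu,v\rangle=\langle u,Gv\rangle,\qquad \langle Gu,u\rangle>0\quad\text{for }u\ne0 .
\end{align}
Moreover, if $g\in X$ and $w=Gg$, then \eqref{eq:modes} and \eqref{eq:law} hold.

\subsection{H\"older estimates}

We recall the description of H\"older spaces by Poisson integrals \cite[Chapter V, \S4]{Stein}. Let $\gamma>0$ be a non-integer and $j>\gamma$ an integer. For bounded continuous functions $h$ on $\R$, and hence for $h\in X$,
\begin{align}\label{eq:Stein}
\|h\|_{C^\gamma}\simeq\|h\|_\infty+\sup_{t>0}\,t^{j-\gamma}\|\partial_t^jP_th\|_\infty,
\end{align}
each side being finite when the other is. The part $t>1$ of the supremum is at most $C\|h\|_\infty$ and may be omitted.

\begin{prop}\label{p:smooth}
Let $h\in X$. Suppose that either
\begin{itemize}
\item[(a)] $\alpha=-1/q$ with $1\le q<\infty$, and $A=\|h\|_q$; or
\item[(b)] $\alpha>0$ is not an integer, and $A=\|h\|_{C^\alpha}<\infty$.
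\end{itemize}
If $\alpha+2s$ is positive and not an integer, then $\|Gh\|_{C^{\alpha+2s}}\le CA$.
\end{prop}

\begin{proof}
Fix an integer $j>\alpha+2s$. By \eqref{eq:small} in case (a) and \eqref{eq:Stein} in case (b), we have $\|\partial_t^jP_th\|_\infty\le CAt^{\alpha-j}$ for $t\le2$. Split \eqref{eq:G} at $\tau=1$, and use $P_tP_\tau=P_{t+\tau}$, \eqref{eq:large}, and Lemma \ref{l:Laplace}. For $0<t\le1$ this gives
\begin{align*}
\|\partial_t^jP_tGh\|_\infty
\le CA\int_0^1\tau^{2s-1}(t+\tau)^{\alpha-j}\,d\tau+CA\int_1^\infty e^{-n\tau}\rho(\tau)\,d\tau
\le CA\,t^{\alpha+2s-j}.
\end{align*}
The same splitting gives $\|Gh\|_\infty\le CA$, because $\|P_\tau h\|_\infty\le CA\tau^{\min\{\alpha,0\}}$ for $\tau\le1$. The claim follows from \eqref{eq:Stein}.
\end{proof}

\section{Non-existence}\label{s:4}

This section uses only the sign of the symbol. For $-2s\le\beta\le0$ and $m\ge1$, every gamma factor in \eqref{eq:law} other than $\Gamma(\frac{m+\beta}{2})$ has a positive argument, and $\frac{m+\beta}2>-\frac12$. Hence $\mu_m$ is finite and has the sign of $m+\beta$. In particular, $\mu_m>0$ for $m\ge2$, and $\mu_1=0$ only for $\beta=-1$.

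\begin{proof}[Proof of Theorem \ref{t:main} (Non-existence)]
By \eqref{eq:modes} and \eqref{eq:law}, $\hat g_m=\mu_m\hat w_m$ for all $m\ge1$. Whenever $w,g\in C^j(\T)$, Parseval's identity gives
\[
S_j:=\int_\T w^{(j)}g^{(j)}\,d\theta=\pi\sum_{m\ge1}m^{2j}\mu_m\hat w_m^2 .
\]
We use the following observation. If $uv\equiv0$ with $u\in C^0$ and $v\in C^1$, then $uv'\equiv0$, since $v$ vanishes on the open set $\{u\ne0\}$.

If $\beta=0$, then \eqref{eq:transport} reads $gw'=0$, so $g'w'=0$ and $S_1=0$. All $\mu_m$ are positive in this case, and thus $w=g=0$.

If $\beta=-2s$, then \eqref{eq:transport} reads $wg'=0$. The observation gives in turn $w'g'=0$, $w'g''=0$, and $w''g''=0$. Thus $S_1=S_2=0$.

If $-2s<\beta<0$, then $wg\equiv0$. Otherwise, take a maximal interval on which $wg\ne0$; it is bounded because $w$ vanishes on $\pi\mathbb Z$. By \eqref{eq:transport}, $|w|^{\beta+2s}|g|^{-\beta}$ is a positive constant on this interval. But both exponents are positive, so it tends to zero at the endpoints, a contradiction. The observation now gives $w'g'=0$. Thus $S_0=S_1=0$.

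In the last two cases we have, for $j=1$ and $j=0$ respectively,
\[
0=S_{j+1}-S_j=\pi\sum_{m\ge2}m^{2j}(m^2-1)\mu_m\hat w_m^2 .
\]
Hence $w=\hat w_1\sin\theta$, and $S_1=0$ becomes $\mu_1\hat w_1^2=0$. It follows that $g=\mu_1\hat w_1\sin\theta=0$, and that $w=0$ unless $\beta=-1$ and $m_0=1$.
\end{proof}

\section{Existence}\label{s:5}

Let $\beta<-2s$ or $\beta>\max\{0,1/2-s\}$, and set $p=1+2s/\beta>0$ and $f(t)=|t|^p\operatorname{sgn}t$. The map $w\mapsto f(w)$ sends $X$ into $X$. We solve $w=G(cf(w))$ in $X$ and then determine the regularity of the solution.

\subsection{The power iteration}

The assumption on $\beta$ gives $\frac{p-1}{p+1}=\frac{s}{\beta+s}<2s$. We can therefore fix $q>1$ with
\[
\frac{p-1}{p+1}<\frac1q<\min\Big\{2s,\frac{p}{p+1}\Big\},\qquad 2s-\frac1q\ne1 .
\]
With this choice,
\begin{align*}
\gamma:=2s-\frac1q\in(0,2)\setminus\{1\},\qquad \nu:=p-\frac{p+1}{q}\in(0,1).
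\end{align*}

\begin{prop}\label{p:iteration}
There are $w\in X\cap C^\gamma(\T)$ and $\lambda>0$ such that $\|w\|_{p+1}=1$ and $Gf(w)=\lambda w$.
\end{prop}

\begin{proof}
Let $w_0=\sin n\theta/\|\sin n\theta\|_{p+1}$, and for $k\ge0$ define
\begin{align*}
g_k=f(w_k),\qquad \lambda_k=\|Gg_k\|_{p+1},\qquad w_{k+1}=\lambda_k^{-1}Gg_k .
\end{align*}
Here $\lambda_k>0$ because $G$ is injective. Since $\|w_k\|_{p+1}=\|g_k\|_{(p+1)/p}=1$, H\"older's inequality gives $\langle w_l,g_k\rangle\le1$, with equality for $l=k$. By \eqref{eq:pos},
\begin{equation}\label{eq:mono}
\begin{aligned}
0&\le\langle G(g_{k+1}-g_k),\,g_{k+1}-g_k\rangle\\
&=\lambda_{k+1}\langle w_{k+2},g_{k+1}\rangle-2\lambda_k\langle w_{k+1},g_{k+1}\rangle+\lambda_k\langle w_{k+1},g_k\rangle
\le\lambda_{k+1}-\lambda_k .
\end{aligned}
\end{equation}
So $\lambda_k$ is non-decreasing. Next, $\|g_k\|_q^q=\int_\T|w_k|^{q\nu}|w_k|^{p+1}d\theta\le\|w_k\|_\infty^{q\nu}$. Proposition \ref{p:smooth} (a) yields
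\begin{align*}
\|w_{k+1}\|_\infty\le\|w_{k+1}\|_{C^\gamma}\le C\lambda_0^{-1}\|g_k\|_q\le C_1\|w_k\|_\infty^{\nu},
\end{align*}
with $C_1$ independent of $k$. As $\nu<1$, induction shows that
\[
\|w_k\|_{C^\gamma}\le\max\big\{\|w_0\|_\infty,\ C_1^{1/(1-\nu)}\big\}\qquad\text{for all }k\ge1 .
\]
In particular $\lambda_k$ is bounded, and it converges to some $\lambda>0$.

By the Arzel\`a--Ascoli theorem there is a subsequence along which $w_k\to w$ and $w_{k+1}\to\tilde w$ uniformly, with $w,\tilde w\in X\cap C^\gamma(\T)$. Then $\|w\|_{p+1}=1$ and $Gf(w)=\lambda\tilde w$. Passing to the limit in \eqref{eq:mono} gives $\langle Gu,u\rangle=0$ for $u=f(\tilde w)-f(w)$. Hence $u=0$ by \eqref{eq:pos}, and $\tilde w=w$.
\end{proof}

\subsection{Regularity of the solution}

We use two elementary facts. First, $f\in C^a_{\rm loc}(\R)$ for every non-integer $0<a\le p$. Second, if $f\in C^a_{\rm loc}(\R)$ and $w\in C^b(\T)$ with non-integers $a,b>0$, then
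\begin{align}\label{eq:comp}
f(w)\in C^{\min\{a,\,b,\,ab\}}(\T).
\end{align}
This is immediate from the definition when $a<1$ or $b<1$, and it follows from the chain rule when $a,b>1$.

\begin{proof}[Proof of Theorem \ref{t:main} (Existence)]
Take $w$ and $\lambda$ from Proposition \ref{p:iteration}, and set $g=\lambda^{-1}f(w)\in X$. Then $w=Gg$, so the non-zero pair $(w,g)$ satisfies \eqref{eq:modes}, \eqref{eq:law}, and \eqref{eq:power} with $c=1/\lambda$.

Let $\sigma=\sup\{b>0: w\in C^b(\T)\}\in(0,\infty]$. By \eqref{eq:comp}, $g\in C^\alpha(\T)$ for all $0<\alpha<\min\{p,\sigma,p\sigma\}$. Proposition \ref{p:smooth} (b) then gives
\begin{align}\label{eq:sigma}
\sigma\ge2s+\min\{p,\sigma,p\sigma\}.
\end{align}
If $\beta>0$, then $p>1$ and the minimum equals $\min\{p,\sigma\}$. Thus \eqref{eq:sigma} forces $\sigma\ge p+2s$. If $\beta<-2s$, then $p<1$ and the minimum equals $p\min\{1,\sigma\}$. Thus
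\begin{align}\label{eq:alt}
\text{either}\quad \sigma\ge\max\{1,\,p+2s\}\qquad\text{or}\qquad 1>\sigma\ge\frac{2s}{1-p}=-\beta .
\end{align}

For $-1\le\beta<-2s$, both alternatives give $\sigma\ge-\beta$. Then $g\in C^\alpha(\T)$ for all $0<\alpha<-p\beta=-\beta-2s$, which proves (ii).

For $\beta<-1$, the second alternative in \eqref{eq:alt} is impossible, and $p+2s=1+2s(1+1/\beta)>1$. So in both cases of (i) we have $\sigma\ge p+2s>\max\{1,p\}$. This gives $w\in C^{p+2s-\varepsilon}(\T)$ and $g\in C^{p-\varepsilon}(\T)$. If $p\notin\N$, then \eqref{eq:comp} with $a=p$ and $b>\max\{1,p\}$ gives $g\in C^p(\T)$. If also $p+2s\notin\N$, Proposition \ref{p:smooth} (b) gives $w\in C^{p+2s}(\T)$. This proves (i).
\end{proof}

\begin{rems}
The iteration gives slightly more than Theorem \ref{t:main} states.

(i) The solution is non-negative on $(0,\pi/n)$, and hence $\hat w_n>0$. Indeed, $P_t$ preserves non-negativity on this interval, by the maximum principle in the half-strip $(0,\pi/n)\times(0,\infty)$. The same is then true of $G$, and of the iteration. If $-m_0<\beta<m_0+2-2s$, we may take $n=m_0$ in \eqref{eq:n}, so that the lowest mode is exactly $m_0$.

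(ii) For $-1<\beta<-2s$ one can take $\varepsilon=0$ in Theorem \ref{t:main} (ii). Since $-\beta-2s=-p\beta$, Proposition \ref{p:smooth} (b) gives
\[
\|w_{k+1}\|_{C^{-\beta}}\le C\|f(w_k)\|_{C^{-p\beta}}\le C\|w_k\|_{C^{-\beta}}^{p}.
\]
As $p<1$, the iterates are bounded in $C^{-\beta}(\T)$. Therefore $w\in C^{-\beta}(\T)$ and $g\in C^{-\beta-2s}(\T)$. This is the exponent suggested by the numerical experiments in \cite[\S7]{AGJ}.
\end{rems}

\end{document}
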